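\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,natbib,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf Sharp and Adaptive One-pass Nonparametric Estimation with Finitely Many Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How accurately can a regression function be estimated in one pass over $n$ observations if only $S$ bits are kept from one observation to the next? We answer this question up to constant factors for H\"older classes of every smoothness and dimension, every $L^p$ loss with $1\le p\le\infty$, and all $n$ and $S$. Besides the sampling error and the error of storing the answer, the minimax risk contains a third term that reflects the memory needed to accumulate evidence. As a result, the classical rate is attainable if and only if the number of bits is at least of order $\log n$ times the metric entropy at that accuracy. The optimal estimator adapts to unknown smoothness at no cost in the rate, needs no smoothness of the design density, and needs only a finite noise variance, even under the uniform loss. The lower bound follows from a new inequality for the Kullback--Leibler divergence that a finite state can retain.
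\end{abstract}

\noindent\textit{MSC2020 subject classification}: 62G08, 62C20, 68W27.

\section{Introduction}\label{sec:intro}

A regression function of $d$ variables with H\"older smoothness $\beta$ can be estimated from $n$ observations at the rate $n^{-\beta/(2\beta+d)}$ in $L^p$, $p<\infty$, and at the rate $(n/\log n)^{-\beta/(2\beta+d)}$ in the uniform norm. Neither rate can be improved \citep{stone1982}. These statements presume that the whole sample is available. When each observation is seen once and then discarded, the attainable accuracy depends also on the size of the memory.

This dependence was studied by \citet{quan2022} for $d=1$. They showed that $O(b^{-1/\beta})$ memory units, each holding a real number, suffice for any statistically attainable accuracy $b$, and they derived a lower bound of the same order from the one-way index problem. Their upper bound requires the design density to be smoother than the regression function. For the uniform loss it requires $\beta\ge1/2$, a density of smoothness $\beta+1/2$, and noise with $2+1/\beta$ moments. Counting bits, \citet{zhang2022} showed for Sobolev ellipsoids that $O(n^{1/(2\beta+1)}\log^3n)$ bits suffice for the optimal $L^2$ rate and that $o(n^{1/(2\beta+1)})$ bits do not. \citet{maran2024} obtained uniform rates with optimal memory at prediction time when the design is chosen by the learner, and \citet{zhu2018a} found the exact cost of storing the final estimate when the working memory is unrestricted.

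The lower bounds on memory in these papers all measure the space needed to \emph{store} an accurate estimate. A one-pass algorithm must also \emph{accumulate} its estimate, and the running sums that it uses need more digits than the final answer. The difficulty is to decide whether some way of compressing these sums can avoid the extra cost.

We show that none can, and we find the exact trade-off. Put $\iota=0$ if $1\le p<\infty$ and $\iota=1$ if $p=\infty$. For all $n,S\ge2$, the minimax $L^p$ risk of one-pass estimators with $S$ bits is of the order
\begin{equation}\label{eq:rate}
r_p(n,S)=\Big(\frac{\log^{\iota}n}{n}\Big)^{\frac{\beta}{2\beta+d}}
+\Big(\frac{\log^{1+\iota}S}{nS}\Big)^{\frac{\beta}{2\beta+2d}}
+S^{-\frac{\beta}{d}}.
\end{equation}
The first term is the classical rate and the last is the cost of storage. The middle term is absent from the above results. It implies that \emph{the classical rate is attainable precisely when $S$ is at least of the order $(n/\log^\iota n)^{d/(2\beta+d)}\log n$}.

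Our first contribution is an estimator that attains \eqref{eq:rate} for every $\beta>0$, with no smoothness condition on the design density and only two moments of the noise (Theorem~\ref{thm:upper}). It does not need to know $\beta$. This is not automatic: about $\log\log S$ candidate resolutions would each need the whole memory for the whole stream, so running them side by side loses a factor in the rate. We choose among them by tests that are much cheaper than estimation.

Our second contribution is the matching lower bound (Theorem~\ref{thm:lower}). It rests on an inequality, Proposition~\ref{prop:kl}, that bounds the total Kullback--Leibler divergence that an $S$-bit state can retain about many local perturbations of the regression function.

The closest earlier results concern parametric problems. \citet{braverman2020} proved that computing the majority of a stream of random bits takes logarithmic space, and extended the bound to many interleaved streams; we use a block form of their entropy accounting. \citet{wu2026} determined the minimax squared error for a Gaussian mean in the Euclidean unit ball under a constraint on the number of states, and found a logarithmic gap between working memory and storage. They bound the Fisher information of the state by means of Gaussian smoothing, and their estimator reuses a workspace across groups of coordinates, as ours does across groups of cubes. For finite $p$, the middle term of \eqref{eq:rate} is the nonparametric counterpart of their working-memory term. Proposition~\ref{prop:kl} has the same form as their bound, but it is proved differently and controls the divergence between separated hypotheses. That is what yields the second logarithm under the uniform loss; see Remark~\ref{rem:fisher}. Rates with several regimes, and questions of adaptation, also arise in the different model of distributed estimation \citep{zhu2018b,szabo2020}.

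\section{One-pass Nonparametric Estimation}\label{sec:method}

\subsection{Model and Memory}\label{subsec:model}

The stream $(T_i,Y_i)$, $i=1,\ldots,n$, follows the model
\begin{equation}\label{eq:model}
Y_i=m(T_i)+\varepsilon_i,\qquad T_i\in\cT=[0,1]^d,
\end{equation}
where $T_i$ has an unknown density $f$ bounded below by $C_{f,1}>0$. A \emph{one-pass estimator with $S$ bits} starts from a fixed state $Z_0$ and computes
\[
Z_i=\Gamma_i(Z_{i-1},T_i,Y_i,\xi)\in\{0,1\}^S,\qquad \breve m=\Gamma(Z_n,\xi).
\]
Here $\xi$ is a random seed independent of the data, and $\Gamma_1,\ldots,\Gamma_n,\Gamma$ are arbitrary measurable maps. Thus only the memory kept between observations is counted. The time index and the seed are free, which makes the lower bound stronger.

\begin{remark}
Some limit on precision is necessary for a lower bound, because a single unrestricted real number can encode the whole sample. The bound for the index problem \citep{kremer1999} used by \citet{quan2022} is itself a bound on bits. Our results apply to memory units of any word length $w$, by taking $S$ to be $w$ times the number of units.
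\end{remark}

Fix the loss index $p$ and a range $0<\beta_0\le\beta_1<\infty$ for the smoothness. Replace $S$ by $\min\{S,\lfloor n^{d/(\beta_0+d)}\rfloor\}$, and then replace $n$ by $\min\{n,\lfloor S^{2+2\beta_1/d}\rfloor\}$, leaving the remaining memory and data unused. If $S$ is now below a constant $S_0$, we output zero. In the rest of this section we may therefore assume
\begin{equation}\label{eq:range}
S\ge S_0,\qquad S^{1+\beta_0/d}\le n\le S^{2+2\beta_1/d},
\end{equation}
and we write $L=\log S$.

\subsection{Local Fits in Finite Precision}\label{subsec:probe}

Let $\cQ_j$ be the partition of $\cT$ into $k_j=2^{jd}$ dyadic cubes, and let $\phi$ be the vector of monomials in $d$ variables of total degree less than $\beta_1$. For $Q\in\cQ_j$ with lower corner $t_Q$, set $\phi_Q(t)=\phi(2^j(t-t_Q))\ind_Q(t)$ and
\[
H_Q=k_j\E\{\phi_Q(T_1)\phi_Q(T_1)^\top\},\qquad
G_Q=k_j\E\{\phi_Q(T_1)m(T_1)\},\qquad a_Q=H_Q^{-1}G_Q.
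\]
The eigenvalues of $H_Q$ are at least $c_*=C_{f,1}\lambda_{\min}(\int_\cT\phi\phi^\top)>0$. The population fit at level $j$, and its change on $Q$ from one level to the next, are
\[
m_j=\sum_{Q\in\cQ_j}a_Q^\top\phi_Q,\qquad \Delta_Q=\sup_{t\in Q}|m_{j+1}(t)-m_j(t)|.
\]

A \emph{probe} of $Q$ with precision $\theta\in(0,1]$ uses a block of $B$ consecutive observations. Let $\bar Y_i$ be $Y_i$ clipped to $[-1/\theta,1/\theta]$, and let $[\,\cdot\,]_\theta$ round each entry toward zero to a multiple of $\theta$. The probe accumulates
\[
\hat H_Q=\frac{k_j}{B}\sum_i[\phi_Q(T_i)\phi_Q(T_i)^\top]_\theta,\qquad
\hat G_Q=\frac{k_j}{B}\sum_i[\phi_Q(T_i)\bar Y_i]_\theta .
\]
It returns $\hat a_Q=\hat H_Q^{-1}\hat G_Q$ if $\lambda_{\min}(\hat H_Q)\ge c_*/2$, and $\hat a_Q=0$ otherwise. It does the same for the $2^d$ children of $Q$, and returns the plug-in estimate $\hat\Delta_Q$ of $\Delta_Q$. The density $f$ is never estimated. Clipping is the usual remedy for heavy tails \citep[e.g.,][]{bubeck2013}, and here it also bounds the size of the sums. For $\theta\ge n^{-1/2}$, a probe stores a fixed number of integers of $O(L)$ bits each.

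\subsection{Space-saving Sweep}\label{subsec:sweep}

For a small constant $c_0\in(0,1)$, let
\[
J=\max\{j:k_j\le c_0S\},\qquad J_0=\max\{j:k_j\le c_0S/L\},\qquad g=k_{J_0}.
\]
Level $J$ is the finest that we can store, and $g$ is the number of probes that we can run at once. For $0\le j\le J$ put
\begin{equation}\label{eq:params}
N_j=\max\{1,k_j/g\},\qquad B_j=\lfloor n/(4N_j)\rfloor,\qquad \theta_j=(L^\iota k_j/B_j)^{1/2}.
\end{equation}
List $\cQ_j$ as $Q_1,\ldots,Q_{k_j}$ so that consecutive cubes share a face, and cut the list into $N_j$ consecutive groups of equal size. The \emph{sweep at level $j$} treats the groups in turn. The cubes of a group are probed together, with precision $\theta_j$, on a fresh block of length $B_j$.

Finished fits are stored by differences, following \citet{kolmogorov1961}. Let $R_i$ be the integer matrix that converts the coefficients of a polynomial in the basis of $Q_{i-1}$ to its coefficients in the basis of $Q_i$. There are only $2d$ such matrices. For a step $\eta$, initially equal to $\theta_j$, let $z_i=\lfloor\hat a_{Q_i}/\eta\rfloor$ entrywise. We store $z_1$ and the differences $z_i-R_iz_{i-1}$ in a prefix code that spends $O(\log(2+|x|))$ bits on an integer $x$ \citep{elias1975}. Whenever the code would exceed $S/2$ bits, we double $\eta$ and replace every $z_i$ by $\lfloor z_i/2\rfloor$, repeating if necessary. This preserves the identity $z_i=\lfloor\hat a_{Q_i}/\eta\rfloor$, so rounding errors do not build up. The sweep outputs
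\[
\hat m_j=\sum_{i=1}^{k_j}\eta\,z_i^\top\phi_{Q_i}.
\]

\subsection{Tuning Parameter Selection}\label{subsec:tuning}

It remains to choose the level. We use a rule in the spirit of \citet{lepski1990}. For numbers $x_Q$ and a set $A$ of cubes, write $\|x\|_A=(|A|^{-1}\sum_{Q\in A}|x_Q|^p)^{1/p}$. This is read as a maximum if $p=\infty$, and as zero if $A$ is empty. Let $K$ be a large constant. For each $0\le j<J$, we choose a set $A_j\subset\cQ_j$, probe it with precision $\theta_j$ on a \emph{test block} of length $B_j$, and raise an \emph{alarm at level $j$} if $\|\hat\Delta\|_{A_j}>K\theta_j$. The sets are chosen as follows.
\begin{enumerate}
\item[(i)] If $j\le J_0$, then $A_j=\cQ_j$. All these levels share one test block.
\item[(ii)] If $j>J_0$ and $p<\infty$, then $A_j$ contains one uniformly chosen level-$j$ subcube of each cube of $\cQ_{J_0}$, the $g$ choices being independent.
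\item[(iii)] If $j>J_0$ and $p=\infty$, we first screen $\cQ_j$. Its $N_j$ groups are probed in turn, with precision $\theta_j$, on short blocks of length $\lceil B_j/\sqrt L\rceil$. Then $A_j$ is the set of cubes whose screening value of $\hat\Delta_Q$ exceeds $K\theta_j$. If $|A_j|>g$, we raise the alarm at once and skip the test block.
\end{enumerate}
The levels above $J_0$ are treated one after another. All their blocks are fresh and are scheduled in advance. Screening before measuring, as in (iii), is an idea from adaptive sensing \citep{haupt2011}.

Let $\hat\jmath$ be one more than the highest level with an alarm, and $\hat\jmath=0$ if there is no alarm. The estimator is $\hat m=\hat m_{\hat\jmath}$, with the sweep run on the last quarter of the stream.

\section{Minimax Convergence Rates}\label{sec:rates}

\paragraph{Notation and convention.} We write $\|\cdot\|_p$ for the norm of $L^p(\cT)$ and $|\cdot|$ for the Euclidean norm. With $\nu$ the largest integer less than $\beta$, the class $\cH(\beta,\chi,M)$ consists of the $\nu$ times continuously differentiable functions with $\|m\|_\infty\le M$ whose partial derivatives of order $\nu$ are $(\beta-\nu)$-H\"older with constant $\chi$. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implicit in $O(\cdot)$ and $\asymp$, may depend on $d,p,\beta_0,\beta_1$ and the constants $C_{f,1},C_{f,2},\chi,M,\sigma$ below, but never on $n$ or $S$.

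\subsection{Assumptions}

\begin{assumption}[Design]\label{ass:design}
The $T_i$ have a common density $f$ with $C_{f,1}\le f\le C_{f,2}$, where $0<C_{f,1}\le1\le C_{f,2}<\infty$.
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:smooth}
$m\in\cH(\beta,\chi,M)$.
\end{assumption}

\begin{assumption}[Noise]\label{ass:noise}
The pairs $(T_i,\varepsilon_i)$ are independent, $\E(\varepsilon_i\mid T_i)=0$, and $\E(\varepsilon_i^2\mid T_i)\le\sigma^2$, where $\sigma>0$.
\end{assumption}

Let $\cF(\beta)$ be the class of distributions of the stream that satisfy these assumptions. The density may be discontinuous, and the noise may be heteroscedastic.

\subsection{Convergence Rates}

\begin{theorem}\label{thm:upper}
Let $1\le p\le\infty$ and $0<\beta_0\le\beta_1<\infty$. The constants $K,c_0,S_0$ can be chosen so that, for all $n,S\ge2$, $\hat m$ is a one-pass estimator with $S$ bits and
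\[
\sup_{F\in\cF(\beta)}\E_F\|\hat m-m\|_p\le C\,r_p(n,S)\qquad\text{for every }\beta\in[\beta_0,\beta_1].
\]
\end{theorem}

The proof is in the Supplementary Material. It shows that $\hat m$ has room to keep its own clock and its own random choices within the $S$ bits. If $\beta$ is known, the tests can be dropped and the estimator is deterministic.

As in \citet{quan2022}, one may want an estimate at every time, under a memory budget that grows with the stream.

\begin{corollary}\label{cor:anytime}
Let $2\le S_1\le S_2\le\cdots$ satisfy $S_{2n}\le C_SS_n$ for all $n$. There is a single algorithm, with access to the time index, that holds at most $S_n$ bits at time $n$ and whose current estimate has maximum risk at most $C\,r_p(n,S_n)$ over $\cF(\beta)$, for all $n\ge2$ and $\beta\in[\beta_0,\beta_1]$. Here $C$ depends also on $C_S$.
\end{corollary}

\begin{proof}
During the epoch $(2^i,2^{i+1}]$, run $\hat m$ with sample size $2^i$ and $\lfloor S_{2^i}/2\rfloor$ bits. Use the other half of the memory to keep the final state of the previous epoch, and answer from that state. It was computed from at least $n/4$ observations with at least $cS_n$ bits, so the rate changes only by a constant factor. While either number is below $2$, output zero.
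\end{proof}

\section{Space Complexity and Minimaxity}\label{sec:lower}

In this section $\beta>0$ is fixed, and we take $\beta_0=\beta_1=\beta$ in the convention on constants.

\subsection{Space Complexity of One-pass Regression}

\begin{theorem}\label{thm:lower}
Let $1\le p\le\infty$ and $\delta\in(0,1)$. Let the $T_i$ be uniform on $\cT$, and let the $\varepsilon_i$ be $N(0,\sigma^2)$ and independent of them. There is a constant $c>0$, depending also on $\delta$, such that for all $n,S\ge2$ every one-pass estimator $\breve m$ with $S$ bits satisfies
\[
\sup_{m\in\cH(\beta,\chi,M)}\prob_m\{\|\breve m-m\|_p\ge c\,r_p(n,S)\}\ge\delta .
\]
Together with Theorem~\ref{thm:upper}, this gives
\[
\inf_{\breve m}\sup_{F\in\cF(\beta)}\E_F\|\breve m-m\|_p\asymp r_p(n,S).
\]
\end{theorem}

The theorem can be inverted to give the memory needed for a prescribed accuracy $b$. Let $n_p(b)=b^{-2-d/\beta}\log^\iota(1/b)$, which is the order of the sample size needed when memory is unlimited.

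\begin{corollary}\label{cor:space}
There is a constant $C_0$ such that, for $b\le1/C_0$ and $n\ge C_0n_p(b)$, the least number of bits with which a one-pass estimator has maximum risk at most $b$ over $\cF(\beta)$ is of the order
\begin{equation}\label{eq:space}
b^{-d/\beta}\max\Big\{1,\ \frac{n_p(b)}{n}\log\frac1b\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
If the risk is at most $b$, then $r_p(n,S)\le Cb$. The last term of \eqref{eq:rate} gives $S\ge cb^{-d/\beta}$, and hence $\log S\ge c\log(1/b)$. The middle term then gives $nS\ge cb^{-2-2d/\beta}\log^{1+\iota}(1/b)$. Conversely, let $S$ be $A$ times \eqref{eq:space}, rounded up, where $A\ge1$. Then $\log S\le C(1+\log A)\log(1/b)$. So each term of \eqref{eq:rate} is an arbitrarily small multiple of $b$ once $A$ and $C_0$ are large.
\end{proof}

\subsection{Interplay between Statistical Efficiency and Memory}

Let $q_n=(n/\log^\iota n)^{d/(2\beta+d)}$, so that the classical rate is $q_n^{-\beta/d}$. Comparing the terms of \eqref{eq:rate} gives
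\[
r_p(n,S)\asymp
\begin{cases}
S^{-\beta/d}, & S\le q_n(\log n)^{-d/(2\beta+d)},\\[2pt]
q_n^{-\beta/d}\,(q_n\log n/S)^{\beta/(2\beta+2d)}, & q_n(\log n)^{-d/(2\beta+d)}\le S\le q_n\log n,\\[2pt]
q_n^{-\beta/d}, & S\ge q_n\log n.
\end{cases}
\]
The single phase transition that \citet{quan2022} found at $q_n$ memory units thus splits into two when memory is measured in bits. An estimate of the classical accuracy can be stored in $O(q_n)$ bits, but every one-pass estimator with $O(q_n)$ bits misses the classical rate by a factor of order at least $(\log n)^{\beta/(2\beta+2d)}$.

By Corollary~\ref{cor:space}, $O(b^{-d/\beta})$ words of $\log(1/b)$ bits suffice whenever $n\ge C_0n_p(b)$. This gives the upper bounds in Theorems 4 and 6 of \citet{quan2022} in finite precision, and without their conditions on $\beta$, on the smoothness of the density and on higher moments. When $n\asymp n_p(b)$, this many bits are necessary, which is more by a factor $\log(1/b)$ than the reduction in their Theorems 3 and 5 provides. When $n$ is larger by a factor $\log(1/b)$, the extra factor disappears and $O(b^{-d/\beta})$ bits suffice.

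\subsection{Divergence Retained by a Finite State}\label{subsec:kl}

The next proposition says that a state with $O(k)$ bits loses a logarithmic factor of the evidence about $k$ local perturbations.

\begin{proposition}\label{prop:kl}
Let the design and noise be as in Theorem~\ref{thm:lower}. Let $Q_1,\ldots,Q_k$ partition $\cT$ into sets of volume $1/k$, and let $h_j$ be a function that vanishes outside $Q_j$ and satisfies $|h_j|\le\sigma\tau$. For a deterministic one-pass estimator with $S$ bits and any regression function $m$, let $P$ and $P_j$ be the laws of $Z_n$ under $m$ and $m+h_j$. If $V=\min\{n/k,\tau^{-2}\}\ge1$, then
\[
\sum_{j=1}^k\KL(P\,\|\,P_j)\le C\,n\tau^2\,\frac{S+k}{k(1+\log V)},
\]
where $C$ is an absolute constant.
\end{proposition}

For comparison, data processing gives the bound $n\tau^2/2$, whatever $S$ and $V$ are. The idea of the proof is that an observation can contribute to the final divergence only if it is remembered on each of about $\log V$ time scales, while different scales occupy different parts of the memory.

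\begin{proof}
Assume $\sigma=1$ by scaling. Expectations, entropies $\Ent$ and mutual informations $I$ are all taken under $m$. Extend the stream to all integer times by independent observations that the estimator ignores, so that $Z_t=Z_0$ for $t\le0$ and $Z_t=Z_n$ for $t\ge n$. Freezing the state in this way is also a step in the argument of \citet{wu2026}. Let $D_j(t)$ be the divergence of the law of $Z_t$ under $m$ from its law under $m+h_j$, and let $D(t)=\sum_jD_j(t)$.

Let $\ell_*=\lfloor\log_4V\rfloor$. For $s<u$, let $U_{s,u}\in\mathbb R^k$ have entries $\sum_{s<i\le u}h_j(T_i)\varepsilon_i$. For a fixed time $t$ and $0\le\ell\le\ell_*$, put
\[
s_\ell=t-4^\ell k,\qquad
\alpha_\ell(t)=\frac{\E\big|\E(U_{s_\ell,t}\mid Z_{s_\ell},Z_t)\big|^2}{4^\ell\tau^2}.
\]

\emph{Step 1: the gain over one window.} We show that
\begin{equation}\label{eq:gain}
\frac{D(t)-D(t-4^\ell k)}{4^\ell k}\le\frac{\tau^2}{k}\big\{4\alpha_\ell(t)+Ck\,4^\ell\tau^2\big\}.
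\end{equation}
Write $s=s_\ell$ and $\mu=4^\ell$, and fix $j$. Let $U$ be the $j$th entry of $U_{s,t}$, and let $v=\sum_{s<i\le t}h_j^2(T_i)$. The likelihood ratio of the observations in $(s,t]$ is $\Lambda=e^{U-v/2}$. These observations are independent of $Z_s$ under both hypotheses. Hence the likelihood ratio of $Z_t$ given $Z_s$ is $R=\E(\Lambda\mid Z_s,Z_t)$. Data processing, the chain rule and $\E R=1$ give
\[
D_j(t)-D_j(s)\le\E(-\log R)=\E(R-1-\log R).
\]
Let $\rho(x)=(x-1)^2/x=x+1/x-2$. For $x>0$,
\[
x-1-\log x\le\rho(x)=(x-1)^2+(1-x)\rho(x)\le2(x-1)^2+\rho^2(x)/4 .
\]
The function $\rho^2$ is convex. Writing $\Lambda-1=U+(\Lambda-1-U)$ and using Jensen's inequality, we get
\[
D_j(t)-D_j(s)\le4\E\{\E(U\mid Z_s,Z_t)^2\}+4\E(\Lambda-1-U)^2+\tfrac14\E\rho^2(\Lambda).
\]
Given the design, $U\sim N(0,v)$. The conditional means of $(\Lambda-1-U)^2$ and $\rho^2(\Lambda)$ are therefore $e^v-1-v$ and $e^{3v}-3e^v+2$, and both are at most $5v^2e^{3v}$. Now $v\le\tau^2n_j$, where $n_j$, the number of design points of the window in $Q_j$, is binomial with mean $\mu\ge1$. Since $\mu\tau^2\le1$,
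\[
\E(v^2e^{3v})\le2(\mu\tau^2)^2\,\E e^{4n_j/\mu}\le2(\mu\tau^2)^2\exp\{\mu(e^{4/\mu}-1)\}\le C(\mu\tau^2)^2 .
\]
Summing over $j$ and dividing by $\mu k$ proves \eqref{eq:gain}.

\emph{Step 2: the older part of a window.} Let $\ell\ge1$, $s=s_\ell$, $u=s_{\ell-1}$ and $\mu=4^\ell$. Let $\mathbf T$ and $\boldsymbol\varepsilon$ be the design points and errors in $(s,u]$. The state $Z_u$ is a function of $(Z_s,\mathbf T,\boldsymbol\varepsilon)$, and $Z_t$ depends on these variables only through $Z_u$. Thus
\[
I_\ell:=I(\mathbf T,\boldsymbol\varepsilon;Z_t\mid Z_s)=\Ent(Z_t\mid Z_{s_\ell})-\Ent(Z_t\mid Z_{s_{\ell-1}}).
\]
These terms telescope, as in \citet{braverman2020}, to give
\begin{equation}\label{eq:telescope}
\sum_{\ell=1}^{\ell_*}I_\ell\le\Ent(Z_t)\le S\log2 .
\end{equation}

Let $\bar{\boldsymbol\varepsilon}=\E(\boldsymbol\varepsilon\mid\mathbf T,Z_s,Z_t)$. The squared norm of the mean of a distribution is at most twice its divergence from the standard Gaussian distribution, by the variational formula for the divergence applied to linear functions. Since $\boldsymbol\varepsilon$ is standard Gaussian and independent of $(\mathbf T,Z_s)$,
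\[
\E|\bar{\boldsymbol\varepsilon}|^2\le2I(\boldsymbol\varepsilon;Z_t\mid\mathbf T,Z_s)\le2I_\ell .
\]
Let $\zeta_j=\sum_{s<i\le u}h_j(T_i)\bar\varepsilon_i$, and let $n_j$ now count the points of $\mathbf T$ in $Q_j$. It is binomial with mean at most $\mu$. By the Cauchy--Schwarz inequality and the disjointness of the $Q_j$,
\[
\sum_j\zeta_j^2\ind\{n_j\le2\mu\}\le2\mu\tau^2|\bar{\boldsymbol\varepsilon}|^2 .
\]
Also $\E(\zeta_j^2\mid\mathbf T)\le\tau^2n_j$ by Jensen's inequality, and $n_j\le2(n_j-\E n_j)^2/\mu$ when $n_j>2\mu$. Hence $\E(\zeta_j^2\ind\{n_j>2\mu\})\le2\tau^2$. As $(\zeta_j)_j=\E(U_{s,u}\mid\mathbf T,Z_s,Z_t)$, another use of Jensen's inequality gives
\begin{equation}\label{eq:old}
\E\big|\E(U_{s,u}\mid Z_s,Z_t)\big|^2\le4\mu\tau^2I_\ell+2k\tau^2 .
\end{equation}

\emph{Step 3: summing over scales.} Given $Z_u$, the pair $(U_{u,t},Z_t)$ is independent of $Z_s$. Therefore
\[
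\E\big|\E(U_{u,t}\mid Z_s,Z_t)\big|^2\le\E\big|\E(U_{u,t}\mid Z_s,Z_u,Z_t)\big|^2=4^{\ell-1}\tau^2\alpha_{\ell-1}(t).
\]
Since $U_{s,t}=U_{s,u}+U_{u,t}$, this and \eqref{eq:old} give
\[
\alpha_\ell(t)\le\tfrac12\alpha_{\ell-1}(t)+8I_\ell+4k\,4^{-\ell}.
\]
Moreover $\alpha_0(t)\le\E|U_{t-k,t}|^2/\tau^2\le k$. By \eqref{eq:telescope}, $\sum_{\ell=0}^{\ell_*}\alpha_\ell(t)\le12(S+k)$. Since $\sum_{\ell\le\ell_*}4^\ell\tau^2\le4/3$, summing \eqref{eq:gain} over $\ell$ yields
\[
\sum_{\ell=0}^{\ell_*}\frac{D(t)-D(t-4^\ell k)}{4^\ell k}\le C\,\frac{\tau^2(S+k)}{k}\qquad\text{for every }t.
\]

\emph{Step 4: summing over time.} We have $D(t)=0$ for $t\le0$ and $D(t)=D(n)$ for $t\ge n$. So $\sum_{t=1}^{2n}\{D(t)-D(t-w)\}=wD(n)$ for every positive integer $w\le n$. All the window lengths $4^\ell k$ are at most $n$. Summing the last display over $t=1,\ldots,2n$ gives $(\ell_*+1)D(n)\le Cn\tau^2(S+k)/k$, which is the claim.
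\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants may depend on $\delta$. Let $k$ be the $d$th power of an integer and at least a large constant $k_*$. Divide $\cT$ into $k$ equal cubes with lower corners $t_j$. Fix a nonzero smooth function $0\le\Psi\le1$ with compact support in $(0,1)^d$. For $\omega\in\{0,1\}^k$ put
\[
m_\omega(t)=\sigma\tau\sum_{j=1}^k\omega_j\Psi\big(k^{1/d}(t-t_j)\big),\qquad\tau=c_1k^{-\beta/d}.
\]
For a small constant $c_1\le1$, all these functions lie in $\cH(\beta,\chi,M)$; this is the standard construction \citep[Chapter 2]{tsybakov2009}. Let $b=\sigma\tau\|\Psi\|_1$, and let $d_H$ be the Hamming distance. Then $\|m_\omega-m_{\omega'}\|_p\ge b\,d_H(\omega,\omega')/k$, and $\|m_\omega-m_{\omega'}\|_\infty\ge b$ if $\omega\ne\omega'$.

Suppose that
\begin{equation}\label{eq:success}
\prob_{m_\omega}(\|\breve m-m_\omega\|_p<b/8)\ge1-\delta\qquad\text{for all }\omega .
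\end{equation}
Let $\omega$ be uniform. We can fix the seed so that the probability in \eqref{eq:success}, averaged over $\omega$, is still at least $1-\delta$. Let $\hat\omega=\hat\omega(Z_n)$ index a function $m_{\hat\omega}$ nearest to $\breve m$ in $L^p$. With probability at least $1-\delta$ we then have $d_H(\hat\omega,\omega)<k/4$, and even $\hat\omega=\omega$ if $p=\infty$.

Let $P_\omega$ be the law of $Z_n$ under $m_\omega$, let $\omega^j$ be $\omega$ with its $j$th entry flipped, and put
\[
\bar D=\E_\omega\sum_{j=1}^k\KL(P_\omega\,\|\,P_{\omega^j}).
\]
We use the following form of Fano's inequality, which is data processing applied to the indicator of an event $E$:
\begin{equation}\label{eq:fano}
\KL(\mathbb P\,\|\,\mathbb Q)\ge\mathbb P(E)\log\{1/\mathbb Q(E)\}-\log2 .
\end{equation}
If $\omega$ and $Z_n$ were independent, the event $d_H(\hat\omega,\omega)<k/4$ would have probability at most $e^{-k/8}$, by Hoeffding's inequality. So \eqref{eq:fano} gives $I(\omega;Z_n)\ge ck$. On the other hand, $I(\omega;Z_n)\le S\log2$. The independence of the entries of $\omega$ and the convexity of the divergence also give
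\[
I(\omega;Z_n)\le\sum_jI\big(\omega_j;Z_n\mid(\omega_i)_{i\ne j}\big)\le\bar D/2 .
\]
Hence $S\ge ck$ and $\bar D\ge ck$.

For $p=\infty$ we can say more. Draw $j$ uniformly and independently of $\omega$. Let $\mathbb P$ and $\mathbb Q$ be the laws of $(\omega,j,Z_n)$ when $Z_n$ is drawn from $P_\omega$ and from $P_{\omega^j}$, respectively. Then $\KL(\mathbb P\,\|\,\mathbb Q)=\bar D/k$. Under $\mathbb Q$, the index $j$ is independent of $(\omega^j,Z_n)$, and given this pair at most one value of $j$ makes $\hat\omega=\omega$. So $\mathbb Q(\hat\omega=\omega)\le1/k$, and \eqref{eq:fano} gives $\bar D\ge ck\log k$. For every $p$, therefore,
\begin{equation}\label{eq:need}
S\ge ck,\qquad\bar D\ge ck\log^\iota k .
\end{equation}

Since $\bar D\le n\tau^2/2$, we obtain $n\tau^2\ge ck\log^\iota k$. In particular $\min\{n/k,\tau^{-2}\}\ge k^{\beta/d}$ if $k_*$ is large. Proposition~\ref{prop:kl}, applied at each $m_\omega$, and the bound $S\ge ck$ now give $\bar D\le Cn\tau^2S/(k\log k)$. With \eqref{eq:need}, we have shown that
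\[
k^{1+2\beta/d}\log^\iota k\le Cn,\qquad k^{2+2\beta/d}\log^{1+\iota}k\le CnS,\qquad k\le CS .
\]
For $x,y\ge2$ and $\kappa\in\{0,1,2\}$, the inequality $x\log^\kappa x\le Cy$ implies $x\le C'y/\log^\kappa y$, as one sees by treating $x\le\sqrt y$ and $x>\sqrt y$ separately. Using also $\log(nS)\ge\log S$, we conclude that \eqref{eq:success} implies $k^{-\beta/d}\ge c_2r_p(n,S)$ for a constant $c_2>0$.

Finally, let $k$ be the smallest $d$th power that is at least $k_*$ and satisfies $k^{-\beta/d}<c_2r_p(n,S)$. Then \eqref{eq:success} fails. Since $r_p(n,S)\le3$, minimality gives $b\ge c\,r_p(n,S)$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:fisher}
The bound $\bar D\ge ck\log k$ is the source of the second logarithm for $p=\infty$. It has no analogue for Fisher information. For instance, a location family with independent, smooth, compactly supported errors has bounded Fisher information per coordinate, and yet its uniform error does not grow with the number of coordinates.
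\end{remark}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the order of the risk but not its leading constant, and we have not studied the numerical performance of the estimator. The estimator adapts to $\beta$, but it depends on $p$ and on the constants in the assumptions. For integer $\beta$ and $d=1$, the functions $m_\omega$ lie in a periodic Sobolev ball, so Theorem~\ref{thm:lower} holds for such balls too. There it raises the lower bound of \citet{zhang2022} to $n^{1/(2\beta+1)}\log n$ bits. Matching upper bounds for Sobolev and Besov classes, and the effect of several passes over the data, remain open here.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\noindent This supplement proves Theorem~\ref{thm:upper}. Throughout, $\beta\in[\beta_0,\beta_1]$, $F\in\cF(\beta)$ and $r=r_p(n,S)$.

\subsection*{S1\quad Local Fits}

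Suppose that a polynomial $b^\top\phi_Q$ is within $x$ of $m$ on $Q\in\cQ_j$. Then
\[
|a_Q-b|=\big|H_Q^{-1}k_j\E[\phi_Q(T_1)\{m(T_1)-b^\top\phi_Q(T_1)\}]\big|\le Cx .
\]
Taking $b=0$ gives $|a_Q|\le C$. Taking a Taylor polynomial of $m$ on one cube, or on two adjacent cubes, gives
\begin{equation}\label{eq:approx}
\|m_j-m\|_\infty\le C2^{-j\beta},\qquad\Delta_Q\le C_12^{-j\beta},\qquad|a_{Q_i}-R_ia_{Q_{i-1}}|\le C2^{-j\beta}.
\end{equation}

The \emph{error} $e_Q$ of a probe is the sum of the $\ell^1$ norms of $\hat a_{Q'}-a_{Q'}$, as $Q'$ ranges over $Q$ and its children. Since monomials are bounded by one on $\cT$, we have $\sup_Q|(\hat a_Q-a_Q)^\top\phi_Q|\le e_Q$ and $|\hat\Delta_Q-\Delta_Q|\le e_Q$.

\begin{lemma}\label{lem:probe}
Let the cubes of a fixed nonempty set $A\subset\cQ_j$ be probed with precision $\theta\le1$ on blocks of length $B$, any two of which are equal or disjoint. Suppose $\lambda=B\theta^2/k_j\ge1$. There are constants $C_2,C_3$ such that the following hold.
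\begin{enumerate}
\item[(a)] $\prob\{\sum_{Q\in A}e_Q\ge(C_2+x)|A|\theta\}\le e^{-\lambda x|A|}$ for all $x\ge0$.
\item[(b)] $\E\|e\|_A\le C\theta$, provided that $p<\infty$ or $\lambda\ge\log|A|$.
\item[(c)] If $p<\infty$, then $\prob(\|e\|_A>C_3\theta)\le\exp(-|A|^{1/(2p)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{eq:mgf}
\E\exp\Big(\frac\lambda\theta\sum_{Q\in A}e_Q\Big)\le e^{C_2\lambda|A|}.
\end{equation}
By independence it suffices to treat one common block. For any cube, in operator norm,
\[
|\hat a_Q-a_Q|\le C\big(\|\hat H_Q-H_Q\|+|\hat G_Q-G_Q|\big).
\]
Indeed, if $\lambda_{\min}(\hat H_Q)\ge c_*/2$, this follows from $\hat a_Q-a_Q=\hat H_Q^{-1}\{\hat G_Q-G_Q-(\hat H_Q-H_Q)a_Q\}$. Otherwise $\|\hat H_Q-H_Q\|\ge c_*/2$, while $|\hat a_Q-a_Q|=|a_Q|\le C$.

Let $W_{Q,l}$ run over the entries of $\hat H$ and $\hat G$ for $Q$ and its children; their number is a constant. Each has the form $(k_j/B)\sum_iX_{i,Q,l}$, where $X_{i,Q,l}=0$ unless $T_i\in Q$, and $|X_{i,Q,l}|\le2^d/\theta$. Since $\E(Y_i^2\mid T_i)\le M^2+\sigma^2$, we have $\E X_{i,Q,l}^2\le C/k_j$ and $\E(|Y_i-\bar Y_i|\mid T_i)\le\theta(M^2+\sigma^2)$. Clipping and rounding therefore bias each $W_{Q,l}$ by at most $C\theta$, and
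\[
e_Q\le C\theta+C\sum_l|W_{Q,l}-\E W_{Q,l}| .
\]
Fix a sign for each pair $(Q,l)$, and let $X_i=C\sum_{Q,l}\pm X_{i,Q,l}$ with the constant of the last display. The $X_i$ are independent. Because the cubes are disjoint, $|\theta X_i|\le C$ and $\E X_i^2\le C|A|/k_j$. Now $\lambda k_j/(\theta B)=\theta$, and $e^y\le1+y+Cy^2$ for bounded $y$. Hence
\[
\E\exp\Big\{\frac{\lambda k_j}{\theta B}\sum_i(X_i-\E X_i)\Big\}\le\exp\big(C\theta^2B|A|/k_j\big)=e^{C\lambda|A|}.
\]
Summing over the $e^{C|A|}$ choices of signs proves \eqref{eq:mgf}, since $\lambda\ge1$.

Part (a) is Markov's inequality. For $p<\infty$, part (a) for single cubes gives $\E e_Q^p\le C\theta^p$, and (b) follows. For $p=\infty$, \eqref{eq:mgf} for single cubes and Jensen's inequality give $\E\max_Ae_Q\le\theta(C_2+\lambda^{-1}\log|A|)$.

For (c), let $s=|A|$ and $y=s^{1/(2p)}$, and let $e_{(l)}$ be the $l$th largest error. Apply (a) to each of the at most $(es/l)^l$ subsets of size $l$. This shows that
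\[
e_{(l)}/\theta\le C_2+2+\log(s/l)+y/l
\]
except with probability $e^{-l-y}$. So it holds for all $l$ except with probability $e^{-y}$. The mean over $l\le s$ of the $2p$th power of the right side is bounded, because $\int_0^1\log^{2p}(1/u)\,du<\infty$ and $s^{-1}\sum_l(y/l)^{2p}\le\sum_ll^{-2}$. This proves (c).
\end{proof}

\subsection*{S2\quad Time, Memory and the Sweep}

The reductions leading to \eqref{eq:range} change $r$ by at most a constant factor. If $S$ is reduced, the new value still exceeds $q_n\log n$ up to a constant, so the first term of \eqref{eq:rate} dominates. If $n$ is reduced, the last term dominates. If the new $S$ is below $S_0$, then $r\ge c$ and the zero estimator suffices. We therefore assume \eqref{eq:range}.

We set $K=C_1+\max\{C_2+3,C_3\}$, omitting $C_3$ if $p=\infty$. The constant $c_0$ is chosen next, and $S_0$ last. The constants in the bounds on numbers of bits below do not depend on $c_0$. For large $S_0$, \eqref{eq:range} and \eqref{eq:params} give $N_j\le2^dL$, $J-J_0\le C\log L$, $g\ge\sqrt S$, and
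\begin{equation}\label{eq:theta}
\theta_j^2\asymp L^\iota k_jN_j/n,\qquad n^{-1/2}\le\theta_j\le1,\qquad\sqrt2\le\theta_{j+1}/\theta_j\le C .
\end{equation}
In Lemma~\ref{lem:probe}, the sweeps and test blocks have $\lambda=L^\iota$, and the screening blocks have $\lambda\ge\sqrt L$.

\emph{Time.} The shared test block has length at most $n/4$. The other test blocks have total length at most $(n/4)\sum_{i\ge1}2^{-id}\le n/4$. The screening blocks have total length at most $(J-J_0)\{n/(4\sqrt L)+2^dL\}\le n/4$. The sweep needs at most $n/4$ observations.

\emph{Memory.} At most $2g$ probes run at any time, and they take $CgL\le Cc_0S$ bits. A set $A_j$ is kept as a bit map of at most $k_J\le c_0S$ bits. For every stream, $|\hat a_Q|\le Ck_j/\theta_j\le S^C$. Once $\eta$ exceeds this bound, all entries of the $z_i$ are $0$ or $-1$, and the code takes at most $Ck_J\le S/2$ bits. So the doubling stops after $O(L)$ steps. The number of doublings, the highest alarm so far and a clock take $O(L)$ bits. The total, including the $S/2$ bits of the code, is at most $S$ when $c_0$ is small and $S_0$ is large.

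\begin{lemma}\label{lem:sweep}
For $0\le j\le J$, we have $\E\|\hat m_j-m_j\|_p\le C(\theta_j+S^{-\beta/d})$.
\end{lemma}

\begin{proof}
Let $\bar e$ be the average of the errors $e_Q$ over $\cQ_j$. Consider any step $\eta\ge\theta_j$ with $\eta\ge\bar e+2^{-J\beta}$. By \eqref{eq:approx},
\[
|z_i-R_iz_{i-1}|\le C\big\{2^{(J-j)\beta}+(e_{Q_i}+e_{Q_{i-1}})/\eta\big\}.
\]
The vector $z_1$ takes $O(L)$ bits. Since $\log(2+x+y)\le\log(2+x)+y$ for $x,y\ge0$, the whole code has length at most
\[
CL+Ck_j(1+J-j+\bar e/\eta)\le CL+Ck_J\le S/2,
\]
for small $c_0$ and large $S_0$. Its initial segments are shorter, so such a step is never doubled. The final step thus satisfies $\eta\le\theta_j+2(\bar e+2^{-J\beta})$. Now $\|\hat m_j-m_j\|_p\le\|e\|_{\cQ_j}+C\eta$, $\bar e\le\|e\|_{\cQ_j}$ and $2^{-J\beta}\le CS^{-\beta/d}$. Lemma~\ref{lem:probe}(b) applies because $\log k_j\le L$, and completes the proof.
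\end{proof}

\subsection*{S3\quad The Tests}

Let $\mathcal A_j$ be the event of an alarm at level $j$, and let $\bar\Delta_j=\|\Delta\|_{\cQ_j}$. Note that $\|m_{j+1}-m_j\|_p\le\bar\Delta_j\le C_12^{-j\beta}$.

\begin{lemma}\label{lem:tests}
Let $0\le j<J$.
\begin{enumerate}
\item[(a)] If $2^{-j\beta}\le\theta_j$, then $\prob(\mathcal A_j)\le Ck_j^{-2}$.
\item[(b)] $\bar\Delta_j\prob(\mathcal A_j^c)\le C\min\{\theta_j,2^{-j\beta}\}+Cx_j$, where $x_j=2^{-j\beta}g^{-1/p}$ in case (ii) of Section~\ref{subsec:tuning} and $x_j=0$ in the other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_Q$ be the error that a probe of $Q$ has on the test block, whether or not that probe is run. In case (iii), let $e_Q'$ be its error in the screening.

(a) Here $\Delta_Q\le C_1\theta_j$ for all $Q\in\cQ_j$. If $p<\infty$, an alarm implies $\|e\|_{A_j}>C_3\theta_j$. The set $A_j$ is independent of the data and has $\min\{k_j,g\}\ge k_j^{1/2}$ elements, so Lemma~\ref{lem:probe}(c) gives the claim.

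If $p=\infty$, an alarm on the test block implies $e_Q>(C_2+3)\theta_j$ for some $Q$. By Lemma~\ref{lem:probe}(a), this has probability at most $k_je^{-3L}\le k_j^{-2}$. An alarm in the screening implies that $g$ cubes have $e_Q'>(C_2+3)\theta_j$. By the same lemma, this has probability at most
\[
\binom{k_j}{g}e^{-3g\sqrt L}\le\big(e\,2^dL\,e^{-3\sqrt L}\big)^g\le e^{-g}\le k_j^{-2}.
\]

(b) Since $\bar\Delta_j\le C_12^{-j\beta}$, it suffices to prove the bound $C\theta_j+Cx_j$. In case (i), the event $\mathcal A_j^c$ implies $\bar\Delta_j\le K\theta_j+\|e\|_{\cQ_j}$, and Lemma~\ref{lem:probe}(b) applies.

In case (iii), fix a cube $Q$ with $\Delta_Q=\bar\Delta_j$. If there is no alarm, then $Q$ fell below the threshold either in the screening or on the test block. Thus $\bar\Delta_j\le K\theta_j+e_Q'+e_Q$, and the right side has mean at most $C\theta_j$.

In case (ii), assume $\bar\Delta_j>0$. The variable $\|\Delta\|_{A_j}^p$ is an average of $g$ independent terms. It has mean $\bar\Delta_j^p$ and variance at most $(C_12^{-j\beta})^p\bar\Delta_j^p/g$. By Chebyshev's inequality, the event $E=\{\|\Delta\|_{A_j}^p<\bar\Delta_j^p/2\}$ has probability at most $4(C_12^{-j\beta})^p/(g\bar\Delta_j^p)$. Hence
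\[
\bar\Delta_j\prob(E)\le\bar\Delta_j\prob(E)^{1/p}\le4C_1x_j .
\]
On $E^c\cap\mathcal A_j^c$ we have $\bar\Delta_j\le2\|\Delta\|_{A_j}\le2K\theta_j+2\|e\|_{A_j}$. The right side has mean at most $C\theta_j$, by Lemma~\ref{lem:probe}(b) conditionally on $A_j$.
\end{proof}

\subsection*{S4\quad Proof of Theorem~\ref{thm:upper}}

Suppose that $j\le J$ and $2^{-j\beta}\ge r$. Then $k_j\le r^{-d/\beta}$. By \eqref{eq:theta}, \eqref{eq:rate} and $L\le\log n$,
\[
\theta_j^2\le C\Big(\frac{L^\iota k_j}{n}+\frac{L^{1+\iota}k_j^2}{nS}\Big)\le C\big(r^{2+d/\beta}k_j+r^{2+2d/\beta}k_j^2\big)\le Cr^2 .
\]
Since $\theta_j$ increases and $2^{-j\beta}$ decreases at least geometrically, it follows that
\begin{equation}\label{eq:oracle}
\sum_{j=0}^J\min\{\theta_j,2^{-j\beta}\}\le Cr .
\end{equation}
Also $\theta_0\le C(L^\iota/n)^{1/2}\le Cr$. When $\beta$ is known, Lemma~\ref{lem:sweep} and \eqref{eq:approx} already give the rate $r$ for the sweep at the largest $j\le J$ with $2^{-j\beta}\ge r$, or at $j=0$ if there is none.

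For the adaptive estimator, there is no alarm at any level $j\ge\hat\jmath$. Therefore
\[
\|\hat m-m\|_p\le\|\hat m_{\hat\jmath}-m_{\hat\jmath}\|_p+\sum_{j<J}\bar\Delta_j\ind_{\mathcal A_j^c}+\|m_J-m\|_p .
\]
The last term is at most $CS^{-\beta/d}\le Cr$. The middle term has mean at most $Cr$, by Lemma~\ref{lem:tests}(b), \eqref{eq:oracle} and the fact that, for $p<\infty$,
\[
\sum_{j>J_0}x_j\le Cg^{-\beta/d-1/p}\le C(L/S)^{\beta/d+1/p}\le CS^{-\beta/d}.
\]
The sweep uses observations that are independent of $\hat\jmath$. By Lemma~\ref{lem:sweep}, the first term thus has mean at most $C\,\E\theta_{\hat\jmath}+Cr$, and
\[
\E\theta_{\hat\jmath}\le\theta_0+\sum_{j<J}\theta_{j+1}\prob(\mathcal A_j).
\]
The levels with $\theta_j<2^{-j\beta}$ contribute at most $Cr$, by \eqref{eq:theta} and \eqref{eq:oracle}. For the other levels, $N_j\le k_j$ gives $\theta_{j+1}\le Ck_j\theta_0$. By Lemma~\ref{lem:tests}(a), they contribute at most $C\theta_0\sum_jk_j^{-1}\le Cr$. Hence $\E\|\hat m-m\|_p\le Cr$. \qed

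\end{document}
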